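\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Acims of piecewise linear Lorenz maps]{Invariant Measures of Piecewise Linear Lorenz Maps: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be the piecewise linear Lorenz map with slopes $a,b$ and discontinuity $c$. Ding, Fan and Yu proved that $f$ has an absolutely continuous invariant probability measure exactly when $ac+b(1-c)\ge1$, and described its uniqueness and its density. We derive their theorem from one identity satisfied by the affine function $ax+b(1-x)$. The proof uses neither rotation theory nor the Lasota--Yorke theorem, and it gives the density explicitly. We also give a short proof of their criterion for equivalence with the Lebesgue measure.
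\end{abstract}

\maketitle

\section{Introduction}

A \emph{piecewise linear Lorenz map} of $I=[0,1]$ consists of two increasing affine branches,
\begin{equation}\label{map}
f(x)=f_{a,b,c}(x)=\begin{cases}L(x):=1+a(x-c),&0\le x<c,\\ R(x):=b(x-c),&c\le x\le1,\end{cases}
\end{equation}
where $a,b>0$, $0<c<1$, $ac\le1$ and $b(1-c)\le1$. The value at $c$ has no effect on absolutely continuous invariant probability measures (acims). Throughout, $m$ is the Lebesgue measure and
\[
\delta=f(1)-f(0)=ac+b(1-c)-1,\qquad C=\max\{a/b,\,b/a\}.
\]

For $a=b>1$ these maps are the transformations $\beta x+\alpha \pmod 1$, whose invariant densities go back to Gelfond \cite{Ge} and Parry \cite{P1,P2}. When both slopes exceed $1$, an acim is provided by the theorem of Lasota and Yorke \cite{LY}. The difficulty is that one branch may contract. Maps with a contracting branch and $f(0)=0$ are studied in \cite{EG}. The whole family was settled by Ding, Fan and Yu \cite{DFY}, and our purpose is to give a simpler proof of their result. Let $\cP$ be the Frobenius--Perron operator of $f$, and let $A_n=\frac1n\sum_{i=0}^{n-1}\cP^i$.

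\begin{thmA}
The map $f$ has an acim if and only if $\delta\ge0$. In detail:
\begin{enumerate}
\item If $\delta=0$ and $\log a/\log b$ is rational, then $f^n$ is the identity for some $n\ge1$, and $A_n(g)$ is an invariant density for every density $g$.
\item If $\delta=0$ and $\log a/\log b$ is irrational, there is exactly one acim. It is ergodic, and its density lies between $C^{-1}$ and $C$.
\item If $\delta>0$, there is exactly one acim. It is ergodic, and its density has bounded variation.
\item If $\delta<0$, there is no acim.
\end{enumerate}
\end{thmA}

In (1) and (2) the points $0$ and $1$ are identified, and if $a=b=1$ the undefined quotient is to be replaced by $1-c$. The bounds in (2) improve the bounds $C^{\pm4}$ of \cite{DFY}.

The proof in \cite{DFY} compares $f$ with circle homeomorphisms by means of rotation numbers. It then appeals to Denjoy's theory and to the theorems of Kakutani--Yosida and Lasota--Yorke. We replace all of this by the identity
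\begin{equation}\label{key}
w(f(x))=f'(x)\,\bigl(w(x)-\delta\bigr),\qquad\text{where } w(x)=ax+b(1-x).
\end{equation}
It says that, in the metric $dx/w(x)$, the map is an expansion, a local isometry or a contraction according as $\delta>0$, $\delta=0$ or $\delta<0$. For $\delta>0$ it also evaluates the series $\sum_n1/(f^n)'$, and existence and uniqueness both follow from that evaluation. The only outside results we use are Birkhoff's theorem and the unique ergodicity of irrational rotations.

Some ingredients are known. For $\delta=0$, the logarithmic conjugacy to a rotation and its invariant density are classical; see Boshernitzan \cite{Bo} and Coelho, Lopes and da Rocha \cite{CLR}. A change of metric is also tried in \cite[\S3.5]{DFY}, where M\"obius maps give expansion under the stronger condition $c\sqrt a+(1-c)\sqrt b>1$. Our density is a series of step functions of Parry's type. Kopf \cite{Ko}, G\'ora \cite{Go}, and Kalle and Maggioni \cite{KM} construct such series for general piecewise linear maps. They assume a form of expansion and obtain the coefficients from a linear system, and telescoping sums related to our \eqref{sum} occur in \cite[\S3]{KM}. We know of no earlier source for the use of \eqref{key} when $\delta\ne0$, or for the argument of Proposition~\ref{ergodic}.

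The second theorem of \cite{DFY} decides when the acim is equivalent to $m$. In this statement a periodic orbit may pass through $c$, either as $c-$, with image $1$, or as $c+$, with image $0$. Let $\delta>0$ and let $\kappa$ be the least period of a periodic orbit. We shall see that $\kappa$ is finite and that, if $\kappa\ge2$, only one orbit has this period. Let $P_L\in[0,c-]$ and $P_R\in[c+,1]$ be its points nearest to $c$, and put $A=f^\kappa(c+)$, $B=f^\kappa(c-)$.

\begin{thmB}
Let $\delta>0$. If $\kappa=1$, the acim is equivalent to $m$. If $\kappa\ge2$, it is equivalent to $m$ if and only if $[A,B]$ is not a proper subset of $[P_L,P_R]$. For $\kappa=2$, put
\[
M=\frac{\min\{c-A,\,B-c\}}{\max\{c-A,\,B-c\}}.
\]
The condition then reads $ab>1+M$ when $M<1$, and $ab\ge2$ when $M=1$.
\end{thmB}

The original proof relies on the renormalization theory of \cite{Di} and on a dichotomy of Cui and Ding \cite{CD}. We borrow two ideas from \cite{CD}: the reduction to $\kappa=2$ by the trivial renormalizations of \cite{GS}, and the comparison of the return slopes on the two sides of $c$. Their long case analysis of these slopes is replaced by the single estimate \eqref{escape}, used in an interval-growth argument of the kind introduced by Williams \cite{Wi}.

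Two identities are established in \S2. The proof of Theorem A is completed in \S3, and Theorem B is proved in \S4. In \S5 we write out the densities.

\section{Preliminaries}

We set $f'(c)=b$ and $D_n(x)=\prod_{k=0}^{n-1}f'(f^k(x))$, with $D_0=1$. Thus $D_n=(f^n)'$ outside a finite set.

\subsection{The affine weight}

The function $w$ is positive on $I$, with $w(0)=b$, $w(1)=a$ and $w(c)=1+\delta$. In particular $\theta:=1-\delta/\max\{a,b\}$ is positive.

\begin{lemma}\label{weight}
The identity \eqref{key} holds on $I$. If $\delta<0$, then $\theta>1$ and $D_n\le C\theta^{-n}$. If $\delta>0$, then $\theta<1$ and
\begin{gather}
D_n(x)\ge\theta^{-n}\,\frac{w(f^n(x))}{w(x)}\ge C^{-1}\theta^{-n},\label{expand}\\
\sum_{n\ge0}\frac1{D_n(x)}=\frac{w(x)}\delta.\label{sum}
\end{gather}
\end{lemma}

\begin{proof}
On each branch, both sides of \eqref{key} are affine with slope $(a-b)f'$. Both equal $a$ at $c-$, and both equal $b$ at $c+$. This proves \eqref{key}.

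Hence $(w\circ f)/f'=w-\delta$. This is at least $\theta w$ if $\delta<0$, and at most $\theta w$ if $\delta>0$. Multiplying along an orbit gives the bounds on $D_n$. Finally, iterating $w=\delta+(w\circ f)/f'$ gives
\[
w=\delta\sum_{n<N}\frac1{D_n}+\frac{w\circ f^N}{D_N},
\]
and for $\delta>0$ the last term tends to $0$.
\end{proof}

\subsection{Frobenius--Perron operator and step functions}

The operator $\cP u(y)=\sum_{f(x)=y}u(x)/f'(x)$ on $L^1(m)$ is positive, and $\int\psi\,\cP u\,dm=\int(\psi\circ f)\,u\,dm$ for bounded $\psi$. In particular it preserves integrals. The densities of acims are the probability densities fixed by $\cP$. Write $\chi_t=\one_{[0,t)}$.

\begin{lemma}\label{steplemma}
Let $\varepsilon_t=1$ if $t<c$, and $\varepsilon_t=0$ if $t\ge c$. For every $t\in I$,
\begin{equation}\label{step}
\cP\chi_t=\cP\chi_c+\frac{\chi_{f(t)}-\varepsilon_t}{f'(t)}.
\end{equation}
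\end{lemma}

\begin{proof}
If $t<c$, then $f$ maps $[t,c)$ onto $[f(t),1)$ with slope $a$, so $\cP(\chi_c-\chi_t)=(1-\chi_{f(t)})/a$. If $t\ge c$, then $f$ maps $[c,t)$ onto $[0,f(t))$ with slope $b$, so $\cP(\chi_t-\chi_c)=\chi_{f(t)}/b$.
\end{proof}

\section{Existence of absolutely continuous invariant measure}

\subsection{Proof of Theorem A when $f(0)=f(1)$}

Let $H$ be the diffeomorphism of $I$ with $H(0)=0$, $H(1)=1$ and $H'$ proportional to $1/w$. By \eqref{key}, $(H\circ f)'=H'$ on each branch. The values $f(c-)=1$ and $f(c+)=0$ then give
\[
H\circ f=H+\rho\pmod1,\qquad \rho=1-H(c).
\]
So $H$ conjugates $f$ to the rotation by $\rho$, and $H'$ is an invariant density. If $a=b$, then $a=b=1$ and $\rho=1-c$. Otherwise $w(c)=1$ lies strictly between $a$ and $b$, and
\[
H(x)=\frac{\log(w(x)/b)}{\log(a/b)},\qquad \rho=\frac{\log a}{\log a-\log b}.
\]
Thus $\rho$ is rational exactly when $\log a/\log b$ is.

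If $\rho$ is rational with denominator $n$, then $f^n$ is the identity, and $\cP A_n(g)-A_n(g)=(\cP^ng-g)/n=0$. This is (1). If $\rho$ is irrational, then $H'\,dm$ is the only invariant probability measure, and it is ergodic. Since $\int H'\,dm=1$ and $\max H'/\min H'=C$, we have $C^{-1}\le H'\le C$. This is (2).

\subsection{Proof of Theorem A when $f(0)<f(1)$}

Part (3) is contained in the next two propositions.

\begin{proposition}\label{exist}
If $\delta>0$, there is an invariant density of bounded variation which is positive on an interval.
\end{proposition}

\begin{proof}
Define
\begin{equation}\label{g}
S_t=\sum_{n\ge0}\frac{\chi_{f^n(t)}}{D_n(t)},\qquad g=\frac{S_1}a-\frac{S_0}b.
\end{equation}
By \eqref{sum}, each $S_t$ is a uniformly convergent series, and its sum is bounded and nonincreasing. So $g$ has bounded variation. Applying \eqref{step} to each term and using \eqref{sum}, we get
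\[
\cP S_t=\frac{w(t)}\delta\,\cP\chi_c+S_t-\chi_t+\text{constant}.
\]
Now $\chi_0$ and $\chi_1$ are constant a.e., and $w(1)/a=w(0)/b$. Therefore $\cP g-g$ is constant. Its integral is zero, so $\cP g=g$.

Since $f$ maps $[0,1)$ into itself, every term of $S_0$ vanishes near $1$, and so $S_0(1-)=0$. Also $S_1\ge\chi_1$. Hence $g(1-)\ge1/a$, and $g$ is positive on an interval. Finally, $|g|=|\cP g|\le\cP|g|$, and the two sides have the same integral. Thus $|g|/\|g\|_1$ is the required density.
\end{proof}

\begin{proposition}\label{ergodic}
If $\delta>0$, every Borel set $E$ with $f^{-1}(E)=E$ up to an $m$-null set has $m(E)\in\{0,1\}$. Consequently the acim is ergodic and unique.
\end{proposition}

\begin{proof}
Put $\psi=\one_E-m(E)$ and $\Psi(t)=\int_0^t\psi\,dm$. Multiply \eqref{step} by $\psi$ and integrate. Since $\psi\circ f=\psi$ a.e.\ and $\int\psi\,dm=0$, we obtain
\[
\Psi(t)=\Psi(c)+\frac{\Psi(f(t))}{f'(t)}\qquad(t\in I).
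\]
As $\Psi$ is bounded, iteration and Lemma~\ref{weight} give $\Psi=\Psi(c)\,w/\delta$. But $\Psi(0)=0$, so $\Psi(c)=0$ and $\Psi$ vanishes identically. Thus $\one_E=m(E)$ a.e., which is the first assertion.

It follows that any acim $\mu$ is ergodic. Given a Borel set $F$, consider the points whose orbits visit $F$ with frequency $\mu(F)$. They form an invariant set. It has full $\mu$-measure by Birkhoff's theorem, and hence full Lebesgue measure by the first assertion. So $\mu(F)$ is the same for every acim $\mu$.
\end{proof}

\subsection{Proof of Theorem A when $f(0)>f(1)$}

By Lemma~\ref{weight},
\[
m(f^n(I))\le\int D_n\,dm\le C\theta^{-n}\longrightarrow0.
\]
Every invariant probability measure gives mass $1$ to each $f^n(I)$, and therefore to the null set $\bigcap_nf^n(I)$. This proves (4) and completes the proof of Theorem~A. \qed

\section{Equivalence}

In this section $\delta>0$ and $\mu=h\,dm$ is the acim. We regard $L$ and $R$ as affine maps of $\mathbb R$. Apart from the value at $c$, the reflection $x\mapsto1-x$ conjugates $f_{a,b,c}$ to $f_{b,a,1-c}$; this is the symmetry used below. If $f(0)>0$ and $f(1)<1$, then $L(x)>x$ on $[0,c]$ and $R(x)<x$ on $[c,1]$. So $\kappa=1$ exactly when $f(0)=0$ or $f(1)=1$.

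\subsection{Equivalence and transitivity}

A \emph{trap} is a nonempty open set $X\subset(0,1)$ with $f(X\setminus\{c\})\subset X$. We call $f$ \emph{transitive} if every trap has full Lebesgue measure. By \eqref{expand}, no iterates of an open interval can avoid $c$ forever, since their lengths would tend to infinity. In particular, every trap contains $c$.

\begin{lemma}\label{trans}
The measure $\mu$ is equivalent to $m$ if and only if $f$ is transitive.
\end{lemma}

\begin{proof}
From $\cP h=h$ we get $h\circ f\ge h/f'$ a.e. Let $J\subset(0,1)$ be an open interval on which $h>0$, and put $J_0=J$, $J_{n+1}=f(J_n\setminus\{c\})$. Then $h>0$ a.e.\ on the trap $\bigcup_nJ_n$. So transitivity implies equivalence.

Conversely, a trap $X$ satisfies $X\setminus\{c\}\subset f^{-1}(X)$, and these two sets have the same $\mu$-measure. If $\mu$ is equivalent to $m$, they differ by an $m$-null set, and Proposition~\ref{ergodic} gives $m(X)=1$.
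\end{proof}

\subsection{The case $f(0)\le c\le f(1)$}\label{two}

Assume these inequalities, and write $A=f(0)$, $B=f(1)$, $\lambda=ab$. We have $ac\ge1-c$ and $b(1-c)\ge c$, with at least one inequality strict, so $\lambda>1$. The maps
\[
RL(x)=B+\lambda(x-c),\qquad LR(x)=A+\lambda(x-c)
\]
have the respective fixed points
\begin{equation}\label{PLPR}
P_L=c-\frac{B-c}{\lambda-1}\le c,\qquad P_R=c+\frac{c-A}{\lambda-1}\ge c.
\end{equation}
Since $L(P_L)=P_R$ and $R(P_R)=P_L$, both points lie in $I$. They form the only periodic orbit that uses each branch once. The map $f$ sends $(P_L,c)$ onto $(P_R,1)$ and $(c,P_R)$ onto $(0,P_L)$. Hence $f^2$ equals $RL$ on $(P_L,c)$ and $LR$ on $(c,P_R)$. Put $T=(P_L,P_R)$.

\begin{proposition}\label{base}
In this situation, $f$ is transitive if and only if $[A,B]$ is not a proper subset of $[P_L,P_R]$.
\end{proposition}

\begin{proof}
\emph{Case 1: $[A,B]\subsetneq[P_L,P_R]$.} Let $Y=(A,B)$. The map $f^2$ moves points of $(P_L,c)$ to the right and points of $(c,P_R)$ to the left, so it maps $Y\setminus\{c\}$ into $Y$. Thus $Y\cup f(Y\setminus\{c\})$ is a trap. It misses $T\setminus Y$, which has positive measure.

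\emph{Case 2: $[A,B]=[P_L,P_R]$.} By \eqref{PLPR}, $P_L<c<P_R$, and $f^2$ maps both $(P_L,c)$ and $(c,P_R)$ onto $T$. A trap contains $c$, hence a right neighbourhood of $P_L$. Expanding this by $f^2$, we see that the trap contains $T$. It then also contains $(0,P_L)$ and $(P_R,1)$.

\emph{Case 3: $A<P_L$ or $B>P_R$.} By symmetry we may assume $a\le b$. Suppose that a trap $X$ misses some point of $(0,1)$. Every $y\in(0,1)\setminus\{c\}$ has a preimage in $(0,1)$ on the other side of $c$, because $A\le c\le B$. So there is a backward orbit outside $X$ that alternates sides. It accumulates at $P_L$ and $P_R$, since $\lambda>1$. Therefore $P_L,P_R\notin X$. In particular $P_L<c<P_R$, and any interval in $X$ that meets $T$ lies in $T$.

Let $J$ be an open interval in $X\cap T$ with $c\notin J$. We find an iterate that maps $J$ affinely into $X\cap T$, and estimate its slope $\Lambda(J)$. If $f^2(J)\subset T$, we use $f^2$, and $\Lambda(J)=\lambda$. Otherwise we say that $J$ \emph{escapes}, and we claim that an iterate can be chosen with
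\begin{equation}\label{escape}
\Lambda(J)>\frac\lambda{\lambda-1}.
\end{equation}

Suppose first that $J\subset(c,P_R)$, so that $f^2(J)\subset(A,P_L)$. Take the least $k$ for which $f^{k+2}(J)$ meets $(P_L,c]$. It exists because some iterate of $f^2(J)$ contains $c$. Then $f^{k+2}$ maps $J$ affinely into $X\cap T$. Choose $y\in f^2(J)$ with $f^k(y)\in(P_L,c]$. The set $U=(0,P_L)\cup(c,P_R)$ is mapped into $(0,P_R)$, so the points $y,\dots,f^{k-1}(y)$ all lie in $U$. For $z<P_R$, let $d(z)$ be the distance from $z$ to the first point of $\{P_L,P_R\}$ strictly to its right. If $z\in U$, that point lies in the same branch as $z$ and is mapped into $\{P_L,P_R\}$. Hence $d(f(z))\le f'(z)\,d(z)$ on $U$, and
\[
P_R-c\le d(f^k(y))\le D_k(y)\,d(y)<D_k(y)\,(c-A)=D_k(y)\,(\lambda-1)(P_R-c).
\]
Since $\Lambda(J)=\lambda D_k(y)$, this proves \eqref{escape}.

For $J\subset(P_L,c)$ the mirror argument proves \eqref{escape}, now with $f^k(y)<P_R<y$. As $a\le b$, the function $w$ is nonincreasing, so \eqref{expand} gives $D_k(y)\ge1$. Thus $\Lambda(J)\ge\lambda$ for every such $J\subset(P_L,c)$, whether or not it escapes.

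Now let $K$ be a longest component of $X\cap T$. All the slopes $\Lambda(J)$ exceed $1$, so $K$ must contain $c$. Let $K_-$ and $K_+$ be its parts to the left and right of $c$. By maximality, $\Lambda(K_\pm)\,|K_\pm|\le|K|$, whence
\[
\frac1{\Lambda(K_-)}+\frac1{\Lambda(K_+)}\ge1.
\]
If $A<P_L$, then $K_+$ escapes, and $\Lambda(K_-)\ge\lambda$. Otherwise $B>P_R$, so $K_-$ escapes, and $\Lambda(K_+)=\lambda$. In both cases \eqref{escape} shows that the sum is less than $\frac1\lambda+\frac{\lambda-1}\lambda=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem B}

Suppose $f(0)=0$. A trap contains $c$, hence an interval $(0,\eta)$, which $L(x)=x/c$ expands until it covers $(0,1)$. The case $f(1)=1$ is symmetric. By Lemma~\ref{trans}, this settles $\kappa=1$.

Now let $f$ have no fixed point. We call $V=(f(0),f(1))$ its \emph{overlap}. If $c\notin\overline V$, we induce on a smaller interval. By symmetry it suffices to describe this for $c<f(0)$. Define $G$ on $[0,f(1)]$ by
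\[
G=f^2=RL\ \text{ on }[0,c),\qquad G=f=R\ \text{ on }[c,f(1)].
\]
Up to rescaling, $G$ has the form \eqref{map}. Its overlap is $f(V)$, and it has no fixed point, because $R(f(0))>0$ and $R(f(1))<f(1)$. Along an orbit of $f$, each use of $L$ is followed by a use of $R$. Deleting the points that directly follow a use of $L$ therefore gives a bijection from the periodic orbits of $f$ to those of $G$.

Moreover, $G$ is transitive if and only if $f$ is. Indeed, let $G$ be transitive and let $X$ be a trap for $f$. Then $X\cap(0,f(1))$ is a trap for $G$. So $X$ contains almost all of $(0,f(1))$, and hence almost all of $L((0,c))=(f(0),1)$. These two intervals cover $(0,1)$. Conversely, let $f$ be transitive and let $Y$ be a trap for $G$. Then $Y\cup L(Y\cap(0,c))$ is a trap for $f$. So $Y$ contains almost all of $(0,f(0))$, and hence almost all of $G((0,c))=(R(f(0)),f(1))$. These two intervals cover $(0,f(1))$.

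Repeat the construction as long as $c$ is outside the closed overlap. After $k$ steps the overlap is $f^n(V)$ for some $n\ge k$, with $f^n$ affine on $V$. By \eqref{expand} the process stops. We arrive at a map $G$ without fixed points to which \S\ref{two} applies. It equals $f^l$ to the left of $c$ and $f^r$ to the right, for some $l,r\ge1$.

A periodic orbit of $G$ uses the left branch $i\ge1$ times and the right branch $j\ge1$ times. The corresponding orbit of $f$ has period $il+jr$. By \S\ref{two}, exactly one orbit has $i=j=1$. So $\kappa=l+r$, and the orbit of period $\kappa$ is unique. Between $c$ and each of the two period-two points of $G$, the map $f^\kappa=G^2$ is affine with slope greater than $1$, and so has no further fixed point. Hence the points $P_L,P_R,A,B$ defined for $f$ in the introduction are those defined for $G$ in \S\ref{two}. The criterion now follows from Proposition~\ref{base} and Lemma~\ref{trans}.

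Finally, if $\kappa=2$, then $G=f$. By \eqref{PLPR},
\[
A<P_L\iff(ab-1)(c-A)>B-c,\qquad B>P_R\iff(ab-1)(B-c)>c-A,
\]
and the same holds with equalities throughout. So Case 3 of Proposition~\ref{base} occurs exactly when $ab>1+M$, and Case 2 exactly when $M=1$ and $ab=2$. \qed

\section{The densities of the acims}

For $\delta=0$ and $a\ne b$, the invariant density found in \S3.1 is
\[
H'(x)=\frac{a-b}{\log(a/b)}\cdot\frac1{ax+b(1-x)}.
\]

For $\delta>0$, let $g$ be as in \eqref{g}. Its positive and negative parts $(|g|\pm g)/2$ are both fixed by $\cP$. They are carried by disjoint sets, and the first is nonzero. By uniqueness the second vanishes. So the density of the acim is a positive multiple of
\[
g(x)=\frac1a\sum_{n\ge0:\ x<f^n(1)}\frac1{D_n(1)}\;-\;\frac1b\sum_{n\ge0:\ x<f^n(0)}\frac1{D_n(0)}.
\]
For $a=b$ this is Parry's formula \cite{P2}. For $f(0)=0$ the second sum is empty; compare \cite{HKZ}, where both slopes exceed $1$.

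\end{document}
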